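\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{\textit{Theorem}}
\newtheorem{lemma}{\textit{Lemma}}
\newtheorem{proposition}{\textit{Proposition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Nonsmooth rank-$r$ matrix factorization\\ from random initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the subgradient method, started at a small random point, solves the factorized $\ell_1$ formulation of robust principal component analysis in every fixed rank. A matrix with Gaussian factors is recovered exactly when a constant fraction of each row and column is corrupted arbitrarily. No regularizer, projection or spectral initialization is used. The initial entries can be identically distributed when the singular values are equal; for a general spectrum, the columns are given different scales. The proof rests on an $\ell_1$ analogue of the Eckart--Young theorem, which we derive from Gromov's waist inequality.
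\end{abstract}

\section{Introduction}

Robust principal component analysis asks for a matrix $L\in\R^{m\times n}$ of rank $r$, given a matrix $M$ that differs from $L$ in a small fraction of its entries. It can be solved by convex programming \cite{candes}, or by combining singular value decompositions with thresholding \cite{netrapalli,yi}. A simpler option is to minimize
\[
f(X,Y):=\|XY^T-M\|_1=\sum_{i,j}|(XY^T-M)_{ij}|,\qquad (X,Y)\in\R^{m\times r}\times\R^{n\times r},
\]
with the subgradient method
\begin{equation}\label{eq:method}
X_{t+1}=X_t+\frac{\eta_t}{\sqrt{mn}}K_tY_t,\quad
Y_{t+1}=Y_t+\frac{\eta_t}{\sqrt{mn}}K_t^TX_t,\quad K_t\in\sign(M-X_tY_t^T).
\end{equation}
Here $\sign$ acts entrywise and $\sign(0)=[-1,1]$. We write $\sgn$ for the selection with $\sgn(0)=0$. In experiments, this method recovers $L$ from a small initialization \cite{gong}.

Explaining the success of random initialization was the motivation of Josz and Lai \cite{joszlai}, who classified the critical points of $f$ in rank one without outliers. The other global landscape results for this objective also concern rank one \cite{josz2018,fattahi,guan}. Cai, Lai and Li \cite{cai} proved that \eqref{eq:method} converges to a critical point for small steps of order $1/t$. They identified the limit as a global minimum for the symmetric rank-one problem without outliers. In higher rank, the recovery results known to us are local. Charisopoulos et al.\ \cite{charisopoulos} analyze methods started near a solution, and Gong, Lai and Ma \cite{gong} show that the factorizations of $L$ are sharp local minima under random corruptions.

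We obtain a global result in every rank, with adversarial outliers. Let $L=U\Sigma V^T$, where $\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_r)$ and $\sigma_1\geq\dots\geq\sigma_r>0$. Let $\gamma$ be the standard Gaussian measure on $\R^r$. Our assumptions involve one small parameter $\eps$.
\begin{enumerate}[label=(A\arabic*)]
\item The empirical distribution of the rows of $U$, and that of the rows of $V$, are within $\eps$ of $\gamma$ in the $4$-Wasserstein distance.
\item The set $\Omega:=\{(i,j):M_{ij}\neq L_{ij}\}$ contains at most a fraction $\eps$ of each row and of each column.
\item The step sizes are positive, $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2\leq\eps^2$.
\end{enumerate}
We call $s_t:=\eta_0+\dots+\eta_{t-1}$ the \emph{time} of step $t$, and set $\iota(s):=\min\{t:s_t\geq s\}$.

\begin{theorem}\label{thm:main}
For every $r$ and $\Sigma$ there is $\eps_0>0$ with the following property. Assume that (A1)--(A3) hold with $\eps\leq\eps_0$, and let $\beta\geq\log(m+n)$ satisfy $|M_{ij}|\geq e^{-\beta}$ for all $i,j$. Draw the entries of $X_0$ and $Y_0$ independently, with law $N(0,e^{-2b_k})$ in column $k$, where either
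\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ is a multiple of the identity and $b_1=\dots=b_r\geq\beta/\eps$, or
\item $\Sigma$ is arbitrary and $b_{k+1}\geq\beta\,\iota(b_k/\eps)/\eps$ for $0\leq k<r$, with $b_0:=\beta$.
\end{enumerate}
Then, with probability at least $1-1/(m+n)$, every sequence \eqref{eq:method} satisfies
\[
X_tY_t^T\to L\qquad\text{and}\qquad\sum_{t\geq\iota(b_r/\eps)}\eta_t\,\frac{\|X_tY_t^T-L\|_1}{mn}\leq1 .
\]
\end{theorem}

By the law of large numbers, (A1) holds with probability tending to one as $m,n\to\infty$ when $U$ and $V$ have independent standard Gaussian entries. The same is true when $U/\sqrt m$ and $V/\sqrt n$ are uniformly random orthonormal frames. Case (a) therefore covers the usual test model $L=UV^T$ with the usual Gaussian initialization. The outliers may depend on $L$ and be arbitrarily large.

Zero entries are excluded, as in \cite{joszlai,cai}, but this costs little. For Gaussian factors, all $|L_{ij}|$ exceed $(m+n)^{-5}$ with probability tending to one. Overwriting smaller entries of $M$ by $1$ then changes only outliers and allows $\beta=5\log(m+n)$. Take $\eta_t=\frac\eps2(t+1)^{-2/3}$ and the smallest admissible $b_k$. In case (a), a mean absolute error of $\nu$ is then reached within $O(\log^3(m+n)+\nu^{-3})$ steps. In case (b), the power of the logarithm depends on $r$.

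The theorem has limits. The rank must be known, and $\eps_0$ comes from a compactness argument and is not explicit. The scales in (b) are very widely separated, although they depend on the data only through $\beta$ and $\eps$. We do not know whether equal scales suffice for every $\Sigma$.

Two familiar routes do not lead to Theorem \ref{thm:main}. One is to classify the critical points and apply a theorem on avoiding saddles. No classification is available beyond rank one, and even there the hypotheses of the avoidance theorems can fail \cite[Section 4.1]{guan}. Moreover, a benign nonsmooth population landscape need not stay benign after sampling \cite{wang}. The other route is that of robust matrix sensing, where small initialization succeeds because Gaussian measurements make the subgradient nearly proportional to the residual \cite{ma}. An entrywise sign matrix has no such property.

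We instead follow the iterates from saddle to saddle, a picture known from smooth factorization \cite{li,jacot,stoger}. Three facts about the Gaussian limit of $f$ make this possible. Truncated singular value decompositions are the best $\ell_1$ approximations of their rank (Proposition \ref{prop:EY}), so what has been learned is not lost. The leading eigenfunctions of the sign of the residual correspond to the next singular value (Lemma \ref{lem:spectrum}). Finally, reflection symmetry carries a trajectory that leaves along these eigenfunctions to the next truncation (Lemmas \ref{lem:symmetric} and \ref{lem:escape}).

\section{Proof of Theorem \ref{thm:main}}

We begin by placing the iterates in a space that does not depend on $m$ and $n$. Let $u,v$ be independent with law $\gamma$, and let $H:=L^2(\gamma)\times L^2(\gamma)$. An element $w=(x,y)$ of $H^k$ is a pair of maps from $\R^r$ to $\R^k$, with $\|w\|^2=\E|x(u)|^2+\E|y(v)|^2$. Other $L^p$ norms carry a subscript. The pairs $(x_\ell,y_\ell)$ are the \emph{columns} of $w$. We view $H^k$ as a subspace of $H^r$ by adding zero columns. Define
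\[
F(w):=\E\,|u^T\Sigma v-x(u)^Ty(v)|.
\]
A kernel $K(u,v)$ with values in $[-1,1]$ defines a self-adjoint operator $A(x,y):=(\E_v[Ky],\E_u[Kx])$, which acts column by column. It satisfies $\|A\|\leq\|K\|_2\leq1$ and $\|Aw\|_\infty\leq\|w\|$. We say that $K$ and $A$ are \emph{attached} to $w$ if $K\in\sign(u^T\Sigma v-x^Ty)$. In that case, convexity of the absolute value gives
\begin{equation}\label{eq:weak}
F(w')\geq F(w)-\langle Aw,w'-w\rangle-\tfrac12\langle A(w'-w),w'-w\rangle .
\end{equation}
Thus $F+\frac12\|\cdot\|^2$ is convex and continuous. The subgradients of $F$ are the vectors $-Aw$ with $A$ attached to $w$ \cite[2.3.10]{clarke}. By \cite[Chapter III]{brezis}, each point is the origin of a unique \emph{trajectory} $w(s)$. It satisfies $\dot w=Aw$ for almost every $s$, with $A$ attached to $w(s)$, and $F(w(0))-F(w(s))=\int_0^s\|\dot w\|^2$. Adding \eqref{eq:weak} for two trajectories yields
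\begin{equation}\label{eq:contract}
\tfrac{d}{ds}\|w-w'\|\leq\tfrac12(\|A\|+\|A'\|)\,\|w-w'\| .
\end{equation}

By (A1) and optimal transport, $\R^r$ splits into $m$ cells of measure $1/m$ such that the map $\hat u$, equal on cell $i$ to row $i$ of $U$, satisfies $\|\hat u-u\|_4\leq\eps$. Define $\hat v$ likewise. Matrices now become step functions, and $L=\hat u^T\Sigma\hat v$. With $w_t:=((m/n)^{1/4}X_t,(n/m)^{1/4}Y_t)$, the method reads
\[
w_{t+1}=(I+\eta_tA_t)w_t,
\]
where $A_t$ is the operator of $K_t$. The norm $\|w_t\|$ is $(mn)^{-1/4}$ times the Frobenius norm of $(X_t,Y_t)$. Inequality \eqref{eq:weak} holds at $w_t$ for $A_t$ and the function $\hat F(w):=\E[\,|M-x^Ty|-|M-L|\,]$. The integrand of $\hat F$ equals $|L-x^Ty|$ off $\Omega$ and is bounded by it in modulus on $\Omega$. Hence
\begin{equation}\label{eq:close}
|\hat F(w)-F(w)|\leq C\sqrt\eps\,(1+\|w\|^2).
\end{equation}

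The proof is by contradiction, so we work along a sequence of instances in which $\Sigma$ is fixed and $\eps\to0$. This forces $m,n\to\infty$. Limits and the symbols $o$, $O$ refer to this sequence, whose index we omit. The constants $C,c>0$ do not depend on the index, and we pass to subsequences freely. A \emph{rotation} of the columns is their multiplication by an orthogonal matrix. It commutes with the method and with the flow.

Our first lemma compares the method with the flow. Its second part uses the Moreau envelope argument of \cite{davis}, and the imbalance $\Delta(w):=\E[xx^T]-\E[yy^T]$, whose conservation is known from \cite{du,joszli}.

\begin{lemma}\label{lem:track}
Let $t_0\leq t$ and $s:=s_t-s_{t_0}$.
\begin{enumerate}[label=\arabic*)]
\item If $w(\cdot)$ is a trajectory and $w_{t_0},w(0)$ are $O(1)$, then
$\|w_t-w(s)\|\leq Ce^{Cs}(\|w_{t_0}-w(0)\|+\eps^{1/4})$.
\item If $w_{t_0},\dots,w_t$ are uniformly $O(1)$, then $F(w_t)\leq F(w_{t_0})+C\sqrt\eps$ and $\Delta(w_t)=\Delta(w_{t_0})+O(\eps^2)$.
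\end{enumerate}
\end{lemma}
\begin{proof}
1) Both norms are $O(e^s)$. Adding \eqref{eq:weak} for $\hat F$ and for $F$, and using \eqref{eq:close}, we get
\[
\langle A_tw_t-\dot w,w_t-w\rangle\leq\|w_t-w\|^2+Ce^{2s}\sqrt\eps .
\]
The piecewise affine interpolation of the iterates has velocity $A_tw_t$ and lies within $C\eps e^s$ of $w_t$. Gronwall's inequality concludes.

2) Let $\Theta(w):=\min_{w'}\hat F(w')+\|w'-w\|^2/(2\eps)$. By \eqref{eq:weak}, $\hat F-\eps\|\cdot\|^2\leq\Theta\leq\hat F$, and the minimizer $w'$ for $w_t$ satisfies $\langle A_tw_t,w'-w_t\rangle\geq0$. Using $w'$ as a competitor for $w_{t+1}$ gives $\Theta(w_{t+1})\leq\Theta(w_t)+C\eta_t^2/\eps$. Sum this and apply \eqref{eq:close}. In $\Delta(w_{t+1})-\Delta(w_t)$, the terms linear in $\eta_t$ cancel.
\end{proof}

We now describe the saddles. Given $0\leq k\leq r$, the subscripts $\leq$ and $>$ select the first $k$ and the last $r-k$ coordinates. Set $N:=u_>^T\Sigma_>v_>$ and $F_k:=\E|N|=\sqrt{2/\pi}\,\E|\Sigma_>u_>|$. Let $\cM_k$ be the compact set of pairs $(x,x)\in H^k$ with
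\begin{equation}\label{eq:Mk}
x(u)=Q\Sigma_\leq^{1/2}(Ou)_\leq,\qquad Q,O\text{ orthogonal},\quad O\Sigma=\Sigma O .
\end{equation}
The change of variables $(u,v)\mapsto(Ou,Ov)$ preserves $F$. When studying one point of $\cM_k$, we may thus take $O=I$. The residual is then $N$, so $F=F_k$ on $\cM_k$.

The next result allows $x$ and $y$ to carry extra randomness, so that it applies to limits in law. Its proof starts from a classical device of $L^1$ approximation, namely sign functions supplied by the Borsuk--Ulam theorem \cite{hobby}. It then uses Gromov's waist inequality \cite{gromov}, in the form proved by Akopyan and Karasev \cite[Theorem 4.2]{akopyan}: \emph{if $\mathcal C$ is the zero set of an odd continuous map from $\R^r$ to $\R^k$, then for all $\nu>0$}
\begin{equation}\label{eq:waist}
\Prob(\dist(u,\mathcal C)\leq\nu)\geq\Prob(|u_\leq|\leq\nu).
\end{equation}

\begin{proposition}\label{prop:EY}
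Let $1\leq k<r$. Let $(u,x)$ and $(v,y)$ be independent square integrable random vectors in $\R^r\times\R^k$, where $u$ and $v$ have law $\gamma$. Then $\E|u^T\Sigma v-x^Ty|\geq F_k$. If equality holds and $\E[xx^T]=\E[yy^T]$, then $x$ and $y$ are the images of $u$ and $v$ under one map of the form \eqref{eq:Mk}.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the zero set of the odd continuous map $a\mapsto|a|\,\E[\sgn(a^Tv)y]$. It is a symmetric cone. By the Borsuk--Ulam theorem, it contains a unit vector of every subspace of dimension $k+1$. The seminorm $h(z):=\max\{a^Tz:a\in\mathcal C,\ |a|=1\}$ satisfies $h(z)^2=|z|^2-\dist(z,\mathcal C)^2$. Conditionally on $(u,x)$, every unit vector $a\in\mathcal C$ gives
\begin{equation}\label{eq:cert}
\E_{v,y}|u^T\Sigma v-x^Ty|\geq\E_{v,y}[\sgn(a^Tv)(u^T\Sigma v-x^Ty)]=\sqrt{2/\pi}\;a^T\Sigma u .
\end{equation}
It thus suffices to prove that $\E h(\Sigma u)\geq\E|\Sigma_>u_>|$.

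Let $z:=(\sigma_ku_\leq,\Sigma_>u_>)$. Since $\Sigma u$ has the law of $z$ plus an independent centered vector, $\E h(\Sigma u)\geq\E h(z)$. Fix $\mu>0$ and reweight the law of $z$ by $e^{-\mu|z|^2}$. The result is the law of $Du$, where $D$ is diagonal and its first $k$ entries equal $\|D\|$. We have $\dist(Du,\mathcal C)\leq\|D\|\dist(u,D^{-1}\mathcal C)$. By \eqref{eq:waist}, the right-hand side is stochastically dominated by $|(Du)_\leq|$. Therefore
\begin{equation}\label{eq:laplace}
\E e^{-\mu h(z)^2}=\E\big[e^{-\mu|z|^2}e^{\mu\dist(z,\mathcal C)^2}\big]\leq\E\big[e^{-\mu|z|^2}e^{\mu|z_\leq|^2}\big]=\E e^{-\mu|z_>|^2}.
\end{equation}
The identity $2\sqrt\pi\,h=\int_0^\infty(1-e^{-\mu h^2})\mu^{-3/2}d\mu$ now gives $\E h(z)\geq\E|z_>|$, as required.

Assume that equality holds. Then \eqref{eq:laplace} is an equality for all $\mu$. Let $\mathcal V$ be the span of $\mathcal C$. As $\mu\to\infty$, the two sides are of order $\mu^{-\dim\mathcal V/2}$ and $\mu^{-(r-k)/2}$, so $\dim\mathcal V=r-k$. For nonzero $a\in\mathcal V$, the space $\mathcal V^\perp+\R a$ contains a unit vector of $\mathcal C$, which must be parallel to $a$. Hence $\mathcal C=\mathcal V$, and $h$ is the norm of the projection onto $\mathcal V$. By interlacing, the eigenvalues of the compression of $\Sigma^2$ to $\mathcal V$ are at least $\sigma_{k+1}^2,\dots,\sigma_r^2$. They equal these numbers because $\E h(\Sigma u)=\E|\Sigma_>u_>|$. The compression thus has minimal trace, so $\mathcal V$ is spanned by corresponding eigenvectors of $\Sigma$. After a change of variables, $\mathcal V=\{u_\leq=0\}$.

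Put $Z:=x^Ty-u_\leq^T\Sigma_\leq v_\leq$. Equality in \eqref{eq:cert} means that $\sgn(N)Z\leq|N|$. Also $\E_{v,y}[\sgn(N)Z]=0$. It follows that $\E_{v,y}|Z|\leq2\E_v|N|\leq C|u_>|$ almost surely. Letting $u$ tend to the basis vector $e_\ell$, $\ell\leq k$, shows that $v_\ell$ lies in the span of $y_1,\dots,y_k$. Hence $y=Bv_\leq$ with $B$ invertible. The objective is now $\sqrt{2/\pi}\,\E|(\Sigma_\leq u_\leq-B^Tx,\Sigma_>u_>)|$, so $B^Tx=\Sigma_\leq u_\leq$. Finally, $\E[xx^T]=\E[yy^T]$ gives $B^TB=\Sigma_\leq$.
\end{proof}

We say that the iterates \emph{wait at} $\cM_k$ on a range of steps if $\dist(w_t,\cM_k)\to0$ uniformly on that range. Proposition \ref{prop:EY} shows that they wait as long as the unused columns stay small.

\begin{lemma}\label{lem:wait}
Let $k<r$ and write $w_t=(a_t,z_t)$ with $a_t\in H^k$. If $\dist(a_{t_0},\cM_k)\to0$ and $\max_{t_0\leq t\leq t_1}\|z_t\|_\infty\to0$, then the iterates wait at $\cM_k$ on $[t_0,t_1]$.
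\end{lemma}
\begin{proof}
The case $k=0$ is trivial. Otherwise, fix a small $\rho>0$ and suppose that there is a first step $\tau\leq t_1$ with $\dist(a_\tau,\cM_k)\geq\rho$. Write $a_t=(x_t,y_t)$. Up to step $\tau$, the iterates are bounded and $\E|\xi^Ty_t|\geq c|\xi|$ for all $\xi\in\R^k$. Off $\Omega$, we have $K_t\in\sign(L'-x_t^Ty_t)$, where $|L'-L|\leq1$. This implies $K_tx_t^Ty_t\leq2|L'|-|x_t^Ty_t|$. By (A2) and the Cauchy--Schwarz inequality,
\[
x_t(u)^T\E_v[K_ty_t]\leq C(1+|\hat u|)-(c-C\sqrt\eps)\,|x_t(u)| .
\]
Thus $|x_t(u)|^2$ increases by at most $C\eta_t^2$ whenever $|x_t(u)|$ exceeds a fixed multiple of $1+|\hat u|$. Since $x_t(u)$ always moves by at most $C\eta_t$, we obtain $|x_\tau|\leq|x_{t_0}|+C(1+|\hat u|)$. The same holds for $y$.

The squares of $x_\tau$ and $y_\tau$ are therefore uniformly integrable. Along a subsequence, the laws of $(u,x_\tau(u))$ and $(v,y_\tau(v))$ converge in the $2$-Wasserstein distance. By Lemma \ref{lem:track}, $F(a_\tau)\leq F_k+o(1)$ and $\Delta(a_\tau)\to0$. The limit is thus an equality case of Proposition \ref{prop:EY}, given by a linear map $B$. Then $\E|x_\tau(u)-Bu|^2+\E|y_\tau(v)-Bv|^2\to0$, which contradicts the choice of $\tau$.
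\end{proof}

The next lemma identifies the direction in which the unused columns grow. Let $k<r$ and $w^*\in\cM_k$, with $O=I$. The only kernel attached to $w^*$ is $\sgn(N)$. Its operator $A^*$ is compact, and $A^*w^*=0$. Set $\lambda_k:=\|A^*\|>0$.

\begin{lemma}\label{lem:spectrum}
The eigenspace of $A^*$ for $\lambda_k$ consists of the pairs $(\phi_e,\phi_e)$, where $e$ ranges over the span of the $e_\ell$ with $\ell>k$ and $\sigma_\ell=\sigma_{k+1}$. The function $\phi_e$ is bounded, depends only on $u_>$, has the sign of $e^Tu$, and is linear in $e$. Moreover, $\phi_{Oe}(Ou)=\phi_e(u)$ for every orthogonal map $O$ of the last $r-k$ coordinates that commutes with $\Sigma_>$.
\end{lemma}
\begin{proof}
The kernel depends only on $u_>$ and $v_>$, so we may assume that $k=0$. Let $K$ be the integral operator on $L^2(\gamma)$ with kernel $\sgn(u^T\Sigma v)$. It commutes with the coordinate reflections and vanishes on functions that are even in every coordinate. On functions that are odd in $u_\ell$, it acts on the half-space $u_\ell>0$ through the kernel
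\[
2\cdot\mathbf 1\Big\{\sigma_\ell u_\ell v_\ell>\Big|\sum_{i\neq\ell}\sigma_iu_iv_i\Big|\Big\}.
\]
For each $u$, this kernel is positive for $v$ near $e_\ell$, so its square has a positive kernel. By the Perron--Frobenius--Jentzsch theorem, there is a simple eigenvalue $\mu_\ell>0$, larger than the modulus of all the others. Its eigenfunction has the form $u_\ell f_\ell(u)$ with $f_\ell>0$. It is bounded, being in the range of $K$. By simplicity, $f_\ell$ is even in every coordinate.

We claim that $\mu_\ell<\mu_1$ if $\sigma_\ell<\sigma_1$. After replacing $u$ by $\Sigma^{1/2}u$, the kernel is $\sgn(u^Tv)$ and the measure has the density $p$ of $N(0,\Sigma)$. Extend $f_\ell$ and $p$ to points $\mathbf u=(u,\xi)\in\R^r\times\R^2$ by substituting $(u_\ell^2+|\xi|^2)^{1/2}$ for $u_\ell$. The extension of $p$ is $p_\ell(\mathbf u)=p(u)e^{-|\xi|^2/(2\sigma_\ell)}$. Let $\delta(\mathbf u^T\mathbf v)\,d\mathbf v$ denote surface measure on $\mathbf u^\perp$ divided by $|\mathbf u|$. Then
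\begin{equation}\label{eq:lift}
\int\delta(\mathbf u^T\mathbf v)f_\ell(\mathbf v)p_\ell(\mathbf v)\,d\mathbf v=\pi\mu_\ell f_\ell(\mathbf u).
\end{equation}
To see this, use the invariance under rotations of $(u_\ell,\xi)$ to reduce to $\xi=0$. Integrating out the two extra coordinates of $\mathbf v$ leaves a function $G(v)$ with $\partial_\ell G=-2\pi v_\ell f_\ell p$. Since $\partial_{v_\ell}\sgn(u^Tv)=2u_\ell\delta(u^Tv)$, integration by parts turns the left-hand side into $(\pi/u_\ell)\int\sgn(u^Tv)v_\ell f_\ell p\,dv=\pi\mu_\ell f_\ell(u)$.

The measure $\delta(\mathbf u^T\mathbf v)\,d\mathbf u\,d\mathbf v$ is symmetric. Integrating \eqref{eq:lift} against $f_1p_1$ therefore gives
\[
\mu_\ell\int f_1f_\ell\,p_1=\mu_1\int f_1f_\ell\,p_\ell .
\]
These integrals are finite, because $f_i\leq C(u_i^2+|\xi|^2)^{-1/2}$ is square integrable for Gaussian weights. As $p_\ell<p_1$ almost everywhere, the claim follows.

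Thus $\|K\|=\mu_1$, the number $-\mu_1$ is not an eigenvalue, and the eigenspace for $\mu_1$ is spanned by the $u_\ell f_\ell$ with $\sigma_\ell=\sigma_1$. Define $\phi_e$ as the projection of $e^Tu$ onto this eigenspace. It is linear in $e$ and equivariant, and $\phi_{e_\ell}$ is a positive multiple of $u_\ell f_\ell$. Since $A^*(x,y)=(Ky,Kx)$, the lemma follows.
\end{proof}

Let the iterates wait at $\cM_k$. We say that a nonzero $z\in H^p$ is \emph{aligned} at step $t$ if its quotient $\langle A_tz,z\rangle/\|z\|^2$ tends to $\lambda_k$. We use the same word along trajectories. If $z_{t+1}=(I+\eta_tA_t)z_t$, then
\begin{equation}\label{eq:growth}
\log\|z_{t+1}\|-\log\|z_t\|=\eta_t\big(\langle A_tz_t,z_t\rangle/\|z_t\|^2+O(\eps)\big).
\end{equation}

\begin{lemma}\label{lem:align}
Let $k<r$.
\begin{enumerate}[label=\arabic*)]
\item If $w^*\in\cM_k$ and $A$ is attached to $w$, then
\[
\|A-A^*\|\leq C\|w-w^*\|^{1/5}\quad\text{and}\quad\|A_t-A^*\|\leq C(\|w_t-w^*\|+\eps)^{1/5}.
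\]
\item While the iterates wait at $\cM_k$, a solution of $z_{t+1}=(I+\eta_tA_t)z_t$ that is aligned at one step remains aligned, uniformly. The same holds for trajectories.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Given $u$, the variable $N$ is Gaussian with standard deviation at least $\sigma_r|u_r|$. Hence $\Prob(|N|\leq\nu)\leq C\sqrt\nu$. A sign of $N+Z$ therefore differs from $\sgn(N)$ with probability at most $C\sqrt\nu+\|Z\|_2^2/\nu^2$. Take $\nu=\|Z\|_2^{4/5}$, and bound the operator norm by the $L^2$ norm of the kernel. For $A_t$, also use $\Prob(\Omega)\leq\eps$ and $\|L-u^T\Sigma v\|_2\leq C\eps$.

2) The points of $\cM_k$ are stationary. By Lemma \ref{lem:track}, or by \eqref{eq:contract}, the operators stay within $o(1)$ of a single $A^*$ during any bounded time. Fix $\nu>0$ smaller than the spectral gap of $A^*$ below $\lambda_k$. Along $e^{sA^*}z$, the quotient is nondecreasing. If it starts above $\lambda_k-\nu$, it exceeds $\lambda_k-\nu/2$ after a time that depends only on $\nu$. Applying this on consecutive windows shows that the true quotient never falls below $\lambda_k-\nu-o(1)$.
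\end{proof}

We turn to the nonlinear part of the motion. Let $1\leq d\leq r$ and $\bar x_\ell(u):=\sqrt{\sigma_\ell}\,u_\ell$. Let $\mathcal P$ be the set of $(x,x)\in H^d$ such that each $x_\ell$ is odd in $u_\ell$, is even in the other coordinates, and satisfies $u_\ell x_\ell(u)\geq0$. On $\mathcal P$, each column sees the rest of the residual as symmetric noise. We can then argue with the ratios $x_\ell/\bar x_\ell$, as is done in rank one \cite{joszlai,fattahi}.

\begin{lemma}\label{lem:symmetric}
Consider a sequence of trajectories whose initial points lie in $\mathcal P$ and tend to $0$. They remain in $\mathcal P$. If $\|x_\ell^2-\bar x_\ell^2\|_1\leq\sigma_\ell-c$ for all $\ell\leq d$ at some times $S$, then $x_\ell(S+T)\to\bar x_\ell$ for all $\ell\leq d$ whenever $T\to\infty$.
\end{lemma}
\begin{proof}
By uniqueness, the parities and the equality $x=y$ are preserved. By averaging, we may take the kernel $K$ that gives the velocity to be symmetric, and invariant under simultaneous coordinate reflections of $u$ and $v$. Fix $\ell\leq d$. We abbreviate $x_\ell(u),x_\ell(v)$ to $x,x'$, and use primes in the same way for other functions. The odd part in $v_\ell$ of the residual $R(u,v)$ is $D:=\bar x\bar x'-xx'$. Let $\theta$ be the odd part of $K$ in $v_\ell$. It is a symmetric kernel, and since $\sign$ is monotone,
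\begin{equation}\label{eq:theta}
\theta D\geq0,\qquad\dot x=\E_v[\theta x'],\qquad2\,\E[\chi x\dot x]=\E[\theta xx'(\chi+\chi')]
\end{equation}
for every bounded function $\chi$.

Let $x^-:=x\mathbf 1\{u_\ell x<0\}$. If $u_\ell x<0<v_\ell x'$, then $\theta xx'\leq0$. Hence $\frac d{ds}\|x^-\|^2\leq2\|x^-\|^2$, which proves that $\mathcal P$ is invariant. For $\kappa\geq1$, define
\[
\Psi_\kappa:=\E\dist\big(x^2,[\bar x^2/\kappa,\kappa\bar x^2]\big).
\]
Its derivative is $2\E[\chi x\dot x]$ with $\chi=\mathbf 1\{x^2>\kappa\bar x^2\}-\mathbf 1\{x^2<\bar x^2/\kappa\}$. If $\chi+\chi'>0$, then $|xx'|>|\bar x\bar x'|$, so $\theta xx'\leq0$. If $\chi+\chi'<0$, then similarly $\theta xx'\geq0$. Thus $\Psi_\kappa$ is nonincreasing. In particular, $\E(x^2-\kappa\bar x^2)_+\leq\sigma_\ell/\kappa+o(1)$ at all times, so $x^2$ is uniformly integrable along the sequence. The bound on $\Psi_1$ gives $\|x\|^2\geq c$ after time $S$. Also $\|x-\bar x\|^2\leq\Psi_1$, so it suffices to prove convergence at one time in $[S,S+T]$. By the energy identity, we may choose a time at which the velocity tends to $0$.

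We first show that $\theta Dx\to0$ in probability. Taking $\chi=(\bar x^2-x^2)/(\bar x^2+x^2)$ in \eqref{eq:theta} gives
\[
\E\left[\theta D\,\frac{xx'(\bar x\bar x'+xx')}{(\bar x^2+x^2)(\bar x'^2+x'^2)}\right]\to0 .
\]
Since $\theta D\geq0$ and $xx'\bar x\bar x'\geq0$, it follows that $\theta Dxx'\to0$ in probability. This settles the claim on the event $|x'|>\nu$, for some $\nu\to0$. On the event $|x'|\leq\nu$, the product $\theta x$ has the sign of $v_\ell$ or vanishes, unless $\nu|x|\geq|\bar x\bar x'|$. As $\E_u[\theta x]=\dot x'$, we obtain
\[
\E\big[|\theta x|\mathbf 1\{|x'|\leq\nu\}\big]\leq\|\dot x\|_1+2\,\E\big[|x|\mathbf 1\{\nu|x|\geq|\bar x\bar x'|\}\big]\to0,
\]
which proves the claim.

Next, $\E_v|D|\leq\E_v|R|=\E_v[KR]$, and $\E_v[Kx_i(v)]=\dot x_i(u)\to0$ for every $i\leq d$. For any fixed $\xi>0$, this yields two bounds, in which $o(1)$ denotes functions of $u$ that tend to $0$ in probability:
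\begin{align}
\E_v|D|&\leq\E|\sigma_\ell v_\ell-\xi x'|+C|u-e_\ell|+o(1),\label{eq:first}\\
\E_v|D|&\leq\E_v[\theta D]+C|u-e_\ell|+o(1).\label{eq:second}
\end{align}
The first term on the right of \eqref{eq:first} equals $\sigma_\ell\E|v_\ell|-\xi\|x\|_1+2\E(\xi|x'|-\sigma_\ell|v_\ell|)_+$. Uniform integrability gives $\|x\|_1\geq c$. The last expectation, divided by $\xi$, tends to $0$ uniformly as $\xi\to0$. For a small $\xi$, the first term is thus at most $\sigma_\ell\E|v_\ell|-c$. On the other hand, $\E_v|D|\geq\sigma_\ell|u_\ell|\E|v_\ell|-C|x|$. Hence $|x|\geq c$ on a small fixed ball around $e_\ell$, outside a set of vanishing measure.

For $u$ in this ball, we conclude that $\theta D\to0$ in probability, and therefore in $L^1$. Now \eqref{eq:second} reads
\[
\E_v|\sigma_\ell u_\ell v_\ell-x(u)x(v)|\leq C|u-e_\ell|+o(1).
\]
Choosing $u\to e_\ell$ shows that the $L^1$ distance from $x$ to the multiples of $u_\ell$ tends to $0$. If $\alpha u_\ell$ is a limit point, then $\alpha\geq0$, and the same inequality forces $\alpha^2=\sigma_\ell$. By uniform integrability, $x\to\bar x$ in $L^2$.
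\end{proof}

An aligned trajectory need not be symmetric. The next lemma shows that it follows a symmetric one.

\begin{lemma}\label{lem:escape}
Let $k<r$, $\lambda:=\lambda_k$, $a^*\in\cM_k$ and $w^*:=(a^*,0)$. Consider a sequence of trajectories $w=(a,z)$ such that $a(0)\to a^*$, $\delta_0:=\|z(0)\|\to0$, $z(0)$ is aligned, and $F(w(0))\leq F_k+\delta_0^2$. Along a subsequence, there exist $\delta\to0$ with $\delta\geq\delta_0$, times $S_0=O(\log(1/\delta_0))$, a constant $\rho>0$, and a fixed $\zeta$ with $\|\zeta\|=1$ and $A^*\zeta=\lambda\zeta$, for which the following hold. Here $d$ is the rank of the columns of $\zeta$, $\bar w$ is the trajectory from $(a^*,\delta\zeta)$, and $S:=\lambda^{-1}\log(\rho/\delta)$.
\begin{enumerate}[label=\arabic*)]
\item On $[0,S_0]$, $w\to w^*$ uniformly and $\|z\|$ grows at the exponential rate $\lambda+o(1)$. Moreover, $w(S_0)=\bar w(0)+o(\delta)$.
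\item For $s\leq S$, both $w(S_0+s)$ and $\bar w(s)$ are within $3\delta e^{\lambda s}$ of $w^*$. For fixed $T$, their difference tends to $0$ uniformly on $[0,S+T]$.
\item After a rotation of the columns of $z$, $\bar w(S+T)$ converges to a fixed element of $\cM_{k+d}$ whenever $T\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Set $\delta:=(\delta_0+\|a(0)-a^*\|)^{1/2}$. Let $S_0$ be the first time at which $\|z\|$ or $\|a-a^*\|$ reaches $\delta$. By Lemma \ref{lem:align}, $z$ stays aligned until then. Hence $S_0=O(\log(\delta/\delta_0))$ and
\[
\int_0^s\|\dot z\|^2\geq(\lambda/2-o(1))\,(\|z(s)\|^2-\delta_0^2).
\]
Inequality \eqref{eq:weak} at $(a,0)$ and Proposition \ref{prop:EY} give $F(w)\geq F_k-(\lambda/2+o(1))\|z\|^2$. The growth of $z$ thus accounts for almost all of the decrease of $F$, and the energy identity leaves
\[
\int_0^s\|\dot a\|^2\leq C\delta_0^2+o(1)\|z(s)\|^2 .
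\]
Apply the Cauchy--Schwarz inequality on unit intervals counted back from $S_0$, and sum the resulting geometric series. We get $\|a(S_0)-a(0)\|\leq C\delta_0(1+S_0)+o(\delta)=o(\delta)$. Hence $\|z(S_0)\|=\delta$. The eigenspace for $\lambda$ has finite dimension, so $z(S_0)/\delta$ has a limit point $\zeta$ in it.

2) By \eqref{eq:contract} and Lemma \ref{lem:align}, the distance $\omega$ from any trajectory to $w^*$ satisfies $\dot\omega\leq(\lambda+C\omega^{1/5})\omega$. For small $\rho$, a continuity argument gives the bound $3\delta e^{\lambda s}$ on $[0,S]$, together with
\begin{equation}\label{eq:dini}
\int_0^S\|A-A^*\|\,ds\leq C\rho^{1/5}
\end{equation}
for both trajectories. By \eqref{eq:contract}, their distance is at most $Ce^{\lambda S+T}o(\delta)=o(1)$ on $[0,S+T]$.

3) By Lemma \ref{lem:spectrum} and a singular value decomposition, we may rotate the columns of $z$ and the variables $u_>,v_>$ so that column $i$ of $\zeta$ is $c_i(\phi_{e_{k+i}},\phi_{e_{k+i}})$, with $c_i>0$, for $i\leq d$, and the other columns vanish. A kernel that depends only on $u_>,v_>$ annihilates $a^*$. By uniqueness, $\bar w=(a^*,\bar z,0)$, where $\bar z$ is the trajectory for $\Sigma_>$ in dimension $r-k$. It starts in the corresponding set $\mathcal P$. By Duhamel's formula and \eqref{eq:dini}, $(\bar z(S),0)$ is within $C\rho^{6/5}$ of $\rho\zeta$. For $\ell=k+i$, the associated component $x_\ell$ of $\bar z(S)$ thus satisfies
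\[
\|x_\ell^2-\bar x_\ell^2\|_1\leq\sigma_\ell-\rho^2c_i^2\|\phi_{e_\ell}\|^2+2\,\E(\rho^2c_i^2\phi_{e_\ell}^2-\bar x_\ell^2)_++C\rho^{11/5}.
\]
The last two terms are negligible compared with $\rho^2$ as $\rho\to0$. For a small fixed $\rho$, Lemma \ref{lem:symmetric} applies.
\end{proof}

We can now move the iterates from one saddle to the next. The second part of the following proposition is needed only in case (a), where the columns that are left behind must be ready for the next move.

\begin{proposition}\label{prop:move}
Let $k<r$ and $b\geq1/\eps$. Write $w_t=(a_t,z_t,z'_t)$ with $a_t\in H^k$, where $\|z_t'\|_\infty\leq\eps$ for $t\leq\iota(b/\eps)$. Assume that, at a step $t_0$ of time $O(b)$,
\[
\dist(a_{t_0},\cM_k)\to0,\quad\|z_{t_0}\|_\infty\to0,\quad\|z_{t_0}\|\geq e^{-O(b)},\quad z_{t_0}\text{ is aligned}.
\]
\begin{enumerate}[label=\arabic*)]
\item Along a subsequence, and after a rotation of the columns of $z$, there is a step $t_2$ of time $O(b)$ with $\dist(w_{t_2},\cM_{k+d})\to0$. Here $d\geq1$ is at most the number of columns of $z$.
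\item Assume also that $\Sigma$ is a multiple of the identity, that $z$ has $r-k$ independent columns, and that every nonzero vector in their span is aligned at $t_0$. If $k+d<r$, then the last $r-k-d$ columns of $w_{t_2}$ tend to $0$ in $L^\infty$, and every nonzero vector in their span is aligned at $t_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Choose $\delta_0\to0$ such that
\[
\|z_{t_0}\|_\infty+|F(w_{t_0})-F_k|^{1/2}+1/\log(1/\eps)=o(\delta_0).
\]
Let $\tau\geq t_0$ be the first step at which $\|z_\tau\|\geq\delta_0$, or $\|z_\tau\|_\infty\geq\sqrt{\delta_0}$, or $\tau=\iota(b/\eps)$. By Lemmas \ref{lem:wait} and \ref{lem:align}, $z_t$ is aligned on $[t_0,\tau]$, so it grows exponentially by \eqref{eq:growth}. Hence $s_\tau=O(b)$, and
\[
\|z_\tau\|_\infty\leq\|z_{t_0}\|_\infty+\sum_{t_0\leq t<\tau}\eta_t\|z_t\|=O(\delta_0).
\]
It is thus the first condition that defines $\tau$.

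By Lemma \ref{lem:track} and the compactness of $\cM_k$, the trajectory from $(a_\tau,z_\tau,0)$ satisfies the hypotheses of Lemma \ref{lem:escape} along a subsequence. During a time $O(\log(1/\delta_0))=O(\log\log(1/\eps))$, the iterates follow this trajectory within $\eps^{1/5}=o(\delta_0)$. Let $T\to\infty$ so slowly that $T\leq S$ and that the convergence in part 2) of Lemma \ref{lem:escape} persists. Then $t_2:=\iota(s_\tau+S_0+S+T)$ has the required property.

2) Let $t_1:=\iota(s_\tau+S_0)$, and measure time $s$ from step $t_1$. The iterates wait at $\cM_k$ on $[t_0,t_1]$, so the whole span of $z_{t_1}$ is aligned. Rotate the columns of $z_{t_1}$ to be orthogonal, with nonincreasing norms. These rotations converge along a subsequence, so we may take $\zeta$ in the form used in the proof of Lemma \ref{lem:escape}. Let $z''$ denote the last $r-k-d$ columns. Then $\|z''_{t_1}\|=o(\delta)$ and $\|z''_{t_1}\|_\infty=O(\delta)$. Every unit vector in their span is within $o(1)$ of some $(\phi_e,\phi_e)$, where $e$ is orthogonal to $e_1,\dots,e_{k+d}$.

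Let $\bar K_s,\bar A_s$ be attached to $\bar w(s)$, and let $\bar R$ be its residual. Put $q:=\Prob(|\bar R|\leq\nu)$, and take $r$ independent copies $u^i$ of $u$ and $v^j$ of $v$. By two applications of Jensen's inequality, all $|\bar R(u^i,v^j)|$ are at most $\nu$ with probability at least $q^{r^2}$. Since $\bar w$ has fewer than $r$ nonzero columns, the matrix $((u^i)^T\Sigma v^j)$ is then within $r\nu$ of a singular matrix. Thus $q\to0$ as $\nu\to0$, uniformly. It follows that $\bar A_s$ is unique and continuous in $s$. It also follows that $A_t-\bar A_s\to0$ uniformly at matching times in $[0,S+T]$, for fixed $T$.

For $s\leq S$, both operators are within $C(\delta e^{\lambda_ks})^{1/5}$ of $A^*$. Hence the time integral of $\|A_t-\bar A_s\|$ over $[0,S+T]$ tends to $0$, and the product of the $I+\eta_tA_t$ up to time $s\leq S$ has norm $O(e^{\lambda_ks})$. We draw two conclusions for fixed $T$. First, $\sum\eta_t\|z''_t\|\to0$, so $\|z_t''\|_\infty\to0$. Second, by Duhamel's formula and $\sum\eta_t^2\leq\eps^2$, this product differs by $o(1/\delta)$ from the propagator of $\dot\xi=\bar A_s\xi$ on $[0,S+T]$. The image of a unit vector in the span of $z''_{t_1}$ is therefore $(\xi(s),\xi(s))+o(1/\delta)$, where $\dot\xi=\bar K_s\xi$ and $\xi(0)=\phi_e$. Both conclusions persist if $T\to\infty$ slowly enough.

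The trajectory $\bar w$ is even under the reflection along $e$. On functions that are odd under this reflection, $\bar K_s$ therefore acts on the half-space $e^Tu>0$ through a nonnegative symmetric kernel. In particular, $\xi(s)$ has the sign of $e^Tu$. Let $\psi$ be a bounded odd function with that sign and with $\|\psi\|=1$. We use a device of Donsker and Varadhan \cite{donsker}: symmetrizing and applying the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:log}
\tfrac d{ds}\,\E[\psi^2\log|\xi|]=\E[\psi^2\,\bar K_s\xi/\xi]\geq\langle\bar K_s\psi,\psi\rangle .
\end{equation}
Take $\psi$ proportional to $\phi_e$ and integrate over $[0,S]$. With \eqref{eq:dini}, we get $\E[\phi_e^2\log|\delta\xi(S)|]\geq-C$. Since $\|\delta\xi(S)\|\leq C$, the function $\phi_e^2\log|\delta\xi(S)|$ is bounded in $L^1$.

Let $\phi'_e$ be the eigenfunction given by Lemma \ref{lem:spectrum} at the limit of $\bar w$ in $\cM_{k+d}$. Take $|\psi|$ proportional to $\min(|\phi'_e|,\kappa|\phi_e|)$ and integrate \eqref{eq:log} over $[S,S+T]$. By Jensen's inequality,
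\[
\log\|\delta\xi(S+T)\|\geq\int_S^{S+T}\langle\bar K_s\psi,\psi\rangle\,ds-C_\kappa .
\]
Divide by $T$, pass to the limit using part 3) of Lemma \ref{lem:escape}, and then let $\kappa\to\infty$. This gives $\log\|\delta\xi(S+T)\|\geq(\lambda_{k+d}-o(1))T$. By \eqref{eq:growth}, the discrete vector has quotient at least $\lambda_{k+d}-o(1)$ at some time in $[S+\sqrt T,S+T]$. The iterates wait at $\cM_{k+d}$ during this period, so the vector is still aligned at $t_2$.
\end{proof}

After the last move, we need exact convergence from a neighborhood whose size does not depend on $m$ and $n$.

\begin{lemma}\label{lem:local}
Assume that $\dist(w_{t_0},\cM_r)\to0$, and let $\varrho_t:=\|X_tY_t^T-L\|_1/(mn)$. In all but finitely many instances, $\sum_{t\geq t_0}\eta_t\varrho_t\leq1$, and $\varrho_t\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal N:=\{(B^{-T}\Sigma\hat u,B\hat v):B\text{ invertible}\}$ be the closed set of exact factorizations. Let $d_t$ be the distance from $w_t=(x,y)$ to $\mathcal N$, attained at $w^\circ$. Assume that $\dist(w_t,\cM_r)\leq\rho$ for a small constant $\rho$, so that $d_t\leq\rho+C\eps$.

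Set $\omega(v):=v/|v|$. Define $w'=(x',y')\in\mathcal N$ by requiring $\E[\omega(y-y')^T]=0$. The matrices $\E[\omega\hat v^T]$, $\E[\omega y^T]$ and $\E[\omega x^T]$ have bounded inverses. Hence $w'$ is well defined and $\|w_t-w'\|\leq Cd_t$. We have
\begin{equation}\label{eq:split}
x^Ty-L=(x-x')^Ty'+x^T(y-y').
\end{equation}
Integrating against $\omega(v)$ gives $\|x-x'\|_1\leq C\varrho_t$. Integrating against $\omega(u)$ then gives $\|y-y'\|_1\leq C\varrho_t$. By \eqref{eq:split}, (A2) and the Cauchy--Schwarz inequality, the contribution of $\Omega$ to $\varrho_t$ is at most $C\sqrt\eps\,\varrho_t$. Thus $\hat F(w_t)\geq(1-C\sqrt\eps)\varrho_t$.

The difference $h:=w^\circ-w'$ is linear in $\hat u$ and $\hat v$, so $\|h\|_4\leq C\|h\|$ by (A1). Since $w^\circ$ is a nearest point, $\|h\|^2\leq2\langle w_t-w',h\rangle$. H\"older's inequality gives
\[
\|h\|^2\leq C\|w_t-w'\|_{4/3}^2\leq C\|w_t-w'\|_1\|w_t-w'\|\leq C\varrho_td_t .
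\]
Hence $\|w_t-w^\circ\|_1^2\leq C\varrho_td_t$. This bounds the last term of \eqref{eq:weak} for $\hat F$, taken between $w_t$ and $w^\circ$. As $\hat F(w^\circ)=0$, we obtain $\langle A_tw_t,w_t-w^\circ\rangle\leq-\varrho_t/2$ for small $\rho$. Therefore
\begin{equation}\label{eq:descent}
d_{t+1}^2\leq d_t^2-\eta_t\varrho_t+C\eta_t^2 .
\end{equation}

At a first step with $\dist(w_t,\cM_r)>\rho$, we would have $d_t\to0$ by \eqref{eq:descent}, and $\Delta(w_t)\to0$ by Lemma \ref{lem:track}. These imply $B^TB\to\Sigma$ at the nearest point, so $\dist(w_t,\cM_r)\to0$, which is absurd. Thus \eqref{eq:descent} holds for all $t\geq t_0$, and $\sum_{t\geq t_0}\eta_t\varrho_t=o(1)$. In a fixed instance, $d_t$ converges by \eqref{eq:descent}, and $\liminf\varrho_t=0$. Moreover, $d_t\leq\|w_t-w'\|\leq C\sqrt{m+n}\,\varrho_t$. Hence $d_t\to0$, and so $\varrho_t\to0$.
\end{proof}

It remains to use the random initialization to produce aligned columns. Write column $k$ of $(X_0,Y_0)$ as $e^{-b_k}g_k$, with $g_k$ standard Gaussian in $\R^{m+n}$. We exclude below a bounded number of events, each of probability $O(e^{-2\beta})$. For small $\eps$, their total probability is at most $1/(m+n)$. The first is the event that some $|g_k|$ exceeds $e^{2\beta}$. If Theorem \ref{thm:main} were false, there would be a sequence of instances with $\eps\to0$, and of runs outside these events, for which its conclusion fails. By Lemma \ref{lem:local}, it suffices to find, along a subsequence, a step of time $O(b_r)$ at which $\dist(w_t,\cM_r)\to0$. We use two elementary facts. The Euclidean, $L^2$ and $L^\infty$ norms of a column agree up to a factor $e^{O(\beta)}$. During a time $s$, its norm changes by a factor between $e^{-2s}$ and $e^s$.

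\begin{proof}[Proof of Theorem \ref{thm:main} in case (a)]
Let $b:=b_1$, and let $A^\circ$ be the operator of $\sgn(M)$. The coordinates of $g_1,\dots,g_r$ along $r$ leading orthonormal eigenvectors of $A^\circ$ form a standard Gaussian $r\times r$ matrix. Exclude the event that its least singular value is below $e^{-2\beta}$.

Until time $b/2$, the entries of $X_tY_t^T$ are at most $e^{-b+O(\beta)}<e^{-\beta}$ in modulus, so $A_t=A^\circ$. By Lemmas \ref{lem:spectrum} and \ref{lem:align}, $r$ eigenvalues of $A^\circ$ tend to $\lambda_0$ and the others stay below $\lambda_0-c$. At step $\iota(b/2)$, every vector in the span of the columns is therefore within an angle $e^{-cb+O(\beta)}\to0$ of the span of the leading eigenvectors. It is thus aligned.

The hypotheses of both parts of Proposition \ref{prop:move} now hold with $k=0$ and no $z'$. The proposition reproduces them with $k+d$ in place of $k$. Indeed, the least singular value of $w_t$ is at least $e^{-O(b)}$ at any time $O(b)$. After at most $r$ applications, the iterates are within $o(1)$ of $\cM_r$.
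\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case (b)]
Let $0\leq k<r$ and $T_k:=\iota(b_k/\eps)$, so that $\beta T_k\leq\eps b_{k+1}$. Consider the auxiliary run in which the last $r-k$ initial columns are set to zero and the selection $\sgn$ is used. Let $\Phi$ be the product of its first $T_k$ matrices $I+\eta_tA_t$. It is independent of $g_{k+1}$. We may therefore exclude the event $|\Phi g_{k+1}|<e^{-2\beta}\|\Phi\|$.

We also exclude the event that, at some step $t\leq T_k$, an entry $(i,j)$ of the auxiliary residual has modulus below $e^{-b_{k+1}}|M_{ij}|$. This event is empty if $k=0$. To bound its probability for $k\geq1$, condition on the direction of $(g_1,\dots,g_k)$ and let $\alpha$ be its norm. By Stirling's formula, $\log\alpha$ has density at most $\sqrt{(m+n)r}$. On an interval of values of $\alpha$ on which the first $t$ sign matrices are constant, each residual entry at step $t$ has the form $M_{ij}-c_{ij}\alpha^2$. By induction, at most $(mn+1)^t$ such intervals cover all but finitely many values. On each of them, a given entry is too small only if $\log\alpha$ lies in an interval of length $2e^{-b_{k+1}}$. The probability is thus at most $e^{C\beta T_k-b_{k+1}}\leq e^{-2\beta}$.

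Up to step $T_k$, the last $r-k$ columns of the true run have norm at most $e^{-(1-o(1))b_{k+1}}$. They contribute less than $e^{-\beta-b_{k+1}}$ to each entry of $X_tY_t^T$. By induction on $t$, the two runs have the same sign matrices up to step $T_k$. Column $k+1$ of the true run, which we call $z$, thus satisfies $z_{T_k}=\Phi z_0$ and $\|z_{T_k}\|\geq e^{-4\beta}\|\Phi\|\,\|z_0\|$.

We show by induction on $k$ that $\dist(w_t,\cM_k)\to0$ at some step $\tau_k$ of time $O(b_k)$. For $k=0$, take $\tau_0=0$. Assume the claim for some $k<r$. Both $s_{\tau_k}$ and $\beta$ are $o(s_{T_k})$. By Lemma \ref{lem:wait}, the iterates wait at $\cM_k$ on $[\tau_k,T_k]$. A leading eigenvector of $A_{\tau_k}$ is aligned, and it remains so when propagated to step $T_k$. Pulling it back to step $0$ shows that $\log\|\Phi\|\geq(\lambda_k-o(1))s_{T_k}$. Consequently,
\[
\log\|z_{T_k}\|-\log\|z_{\tau_k}\|\geq(\lambda_k-o(1))\,s_{T_k}.
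\]
By \eqref{eq:growth}, $z$ is aligned at some step in $[\tau_k,T_k]$, and hence at $T_k$. Proposition \ref{prop:move} applies with $t_0=T_k$, $b=b_{k+1}$, and $z'$ the last $r-k-1$ columns. Here $d=1$, which proves the claim for $k+1$. The case $k=r$ completes the proof.
\end{proof}

As an illustration, take $r=2$ and $\Sigma=I$. Then $F_0=1$, $F_1=2/\pi$ and $F_2=0$. At the origin, the kernel is $\sgn(u^Tv)$, with $\lambda_0=2/\pi$ and $\phi_e$ proportional to $e^Tu/|u|$. The linear phase therefore finds only the directions of the rows of $U$ and $V$. Their lengths are recovered in the nonlinear phase of Lemma \ref{lem:symmetric}. The set $\cM_1$ is the circle of pairs $(e^Tu,e^Tv)$ with $|e|=1$. On it, the kernel has rank one and $\lambda_1=1$. With the scales in (b), the mean absolute error first stays near $1$, then stays near $2/\pi$, and finally tends to $0$. The last phase occurs even when the outliers are so large that the factorizations of $L$ are not global minima of $f$ \cite[Remark 1]{gong}.

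\end{document}
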